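\documentclass[aps,pra,amsmath,amssymb,notitlepage,reprint,10pt]{revtex4-2}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Model-Based Qubit Noise Spectroscopy with an Optimal Number of Probe Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qubit noise spectroscopy (QNS) infers a noise spectrum from the response of a qubit to a list of probe sequences, and conventional lists grow in proportion to the frequency resolution. Model-based QNS instead fits a small number of parameters, and it has been conjectured that a comparably small number of sequences should then suffice. Here, we determine when this is true. We construct random ``multitone'' $\pi$-pulse sequences of length $L$ that apply to any $d$-parameter polynomial model of dephasing noise, including autoregressive moving-average (ARMA) and line spectra with no conditions on poles, separation, or dynamic range. We prove that a least-squares fit to $O(d\ln L)$ fixed sequences recovers the spectrum, at resolution $1/L$, to total variation error $\epsilon$ from $O(d\ln^5L/\epsilon^2)$ shots. For ARMA and line spectra, this is optimal up to the logarithmic factor, whereas the Rademacher sequences of compressed QNS need order $d^2$ shots and square-wave sequences need nearly $\sqrt{dL}$. Over a wide range of shot budgets $N$, we further show that the smallest possible number of sequences is $\Theta(d\ln L/\ln(N/d))$, even for adaptive protocols. Beyond settling the conjecture, these results turn the residual of any model fit into a bound on its spectral error.
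\end{abstract}

\maketitle

\section{Introduction}

Quantum processors and sensors are limited by their coupling to the environment, and in many devices a large part of this noise is correlated in time \cite{bylander}. Such correlations can be exploited by open-loop control \cite{viola}, provided that the power spectrum of the noise is known. Qubit noise spectroscopy (QNS) supplies this information by using the qubit itself as the spectrometer \cite{bylander,alvarez}. Each probe sequence defines a filter, and the decay of the qubit reports the overlap of that filter with the spectrum \cite{cywinski}. An experiment therefore has two costs: the number $K$ of distinct sequences, and the total number $N$ of measurement shots. Sequences of $L$ gates resolve of order $L$ frequency bands, and the conventional approach devotes one sequence to each band.

Structure in the spectrum should reduce both costs. Schultz \textit{et al.} \cite{mbqns} adapted parametric spectrum estimation to QNS, chiefly by least-squares fitting of Schr\"odinger wave autoregressive moving-average (SchWARMA) models \cite{schwarma} to survival probabilities. In simulations and experiments, these fits gave improved accuracy and superresolution; related Bayesian and variational fits appear in Refs.~\cite{ferrie,shitara}. Reference~\cite{mbqns} still used a full set of fixed total time pulse sequences (FTTPS) and proved no error bounds. It closed with the conjecture that the parameter count, rather than the resolution, should set the number of sequences.

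The closest rigorous results come from compressed sensing. Huang \textit{et al.} \cite{huang23} recover $m$ lines on a grid of order $L$ frequencies from $O(m\ln L)$ linear functionals, each measured by a whole ensemble of random sequences. More recently, Ref.~\cite{huang26} used low-rank Toeplitz recovery \cite{huangli} to show that $O(m\ln^2L)$ individual Rademacher (independent random sign) sequences suffice. That work also treats piecewise-linear spectra, largely numerically. These guarantees do not cover ARMA spectra, which are in general neither sparse nor of low rank, and they leave the optimal number of shots open.

The shot cost is delicate because a filter is nonnegative and has fixed area, so that a nearly flat filter responds only weakly to each spectral feature. The same difficulty is known in photon-limited compressed sensing \cite{jiang}, where sparse sensing matrices have been used to relieve it \cite{raginsky}. We draw instead on the theory of data streams, in which heavy-tailed random weights sense the $\ell_1$ norm of a vector however its mass is distributed \cite{indyk,andoni}. The task in QNS is to realize such weights with a binary switching function, over a continuum of frequencies, without completely dephasing the qubit.

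Here, we construct sequences that do so. For any model with $d$ polynomial parameters, we prove that the least-squares fit of Ref.~\cite{mbqns} attains error $\epsilon$ with $K=O(d\ln L)$ sequences and $N=O(d\ln^5L/\epsilon^2)$ shots. A further polylogarithmic factor in $N$ lowers $K$ to $O(d\ln L/\ln\ln L)$, and any fixed positive power of $L$ lowers it to $O(d)$. We also prove that this tradeoff is the best possible, up to a constant factor in $K$. Even for line spectra, the result improves on the sequence count of Ref.~\cite{huang26}, and it replaces a shot cost that we show to be at least quadratic in $m$ with a linear one. The gains are asymptotic and concern experimental resources; unlike the programs of Refs.~\cite{huang23,huang26}, the fit is not convex.

The remainder of the paper begins in Sec.~\ref{sec:qns} with the measurement model and the error metric. Section~\ref{sec:mbse} introduces the models and probe sequences and states the main guarantee, which is proved in Sec.~\ref{sec:sens}. In Sec.~\ref{sec:se}, we apply the guarantee to ARMA and unmodeled noise, derive the lower bounds, and compare with existing sequences. Section~\ref{sec:super} turns to superresolution, and we end with limitations and open questions.

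\section{Qubit Noise Spectroscopy}\label{sec:qns}

We consider a qubit under zero-mean, stationary Gaussian dephasing, controlled by instantaneous $X(\pi)$ pulses on a grid of gate times \cite{mbqns,schwarma}. Let $y[t]$ be the phase acquired in step $t$. A probe is described by its switching function $s\in\{\pm1\}^L$, which changes sign at every pulse. We take $L\geq8$ to be a power of two with $\E\,y[t]^2\leq2/L$. The largest such $L$ is, within a factor of two, the coherence time under random pulses. In units of this power bound,
\begin{equation}
\E\,y[t]y[t+k]=\frac{2}{L}r_k,\qquad r_k=\int e^{ik\omega}d\mu(\omega),
\end{equation}
where $\mu$ is an even, nonnegative measure on the circle with total mass $r_0\leq1$. We call any such measure a \textit{spectrum}. It may contain lines as well as a density $S(\omega)\,d\omega/2\pi$.

A qubit prepared and measured in $|+\rangle$ accumulates the Gaussian phase $\sum_ts_ty[t]$, and so survives with probability
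\begin{equation}\label{eq:surv}
p_\mu(s)=\tfrac12+\tfrac12e^{-\chi_\mu(s)},
\end{equation}
where the overlap and the filter function are
\begin{align}
\chi_\mu(s)&=\frac1L\sum_{t,t'}s_ts_{t'}r_{t-t'}=\int F_s\,d\mu,\label{eq:chi}\\
F_s(\omega)&=\frac1L\Bigl|\sum_ts_te^{i\omega t}\Bigr|^2.
\end{align}
Each shot is an independent Bernoulli trial with the probability in Eq.~\eqref{eq:surv}.

Sequences of length $L$ see only lags $|k|<L$, so the error must be measured at finite resolution. For a real even sequence $u$, we define
\begin{equation}\label{eq:norm}
\|u\|=\sup_G\Bigl|\sum_{|k|\leq L/2}G_ku_k\Bigr|,
\end{equation}
where $G(\omega)=\sum_{|k|\leq L/2}G_ke^{ik\omega}$ ranges over trigonometric polynomials with $|G|\leq1$. When $u$ is the difference of the autocovariances of $\mu$ and $\nu$, we write $\|\mu-\nu\|=\|u\|=\sup_G|\int G\,d(\mu-\nu)|$. This is the total variation norm $\|\mu-\nu\|_1$ with the test functions restricted to resolution of order $1/L$. For functions, we write $\|f\|_1=\int|f|\,d\omega/2\pi$.

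Two properties of this metric will be useful. First, if a kernel $V$ has degree at most $L/2$, then testing $V*(\mu-\nu)$ against functions bounded by one gives
\begin{equation}\label{eq:smooth}
\|V*(\mu-\nu)\|_1\leq\|V\|_1\|\mu-\nu\|.
\end{equation}
Second, $\|\mu-\nu\|=\|\mu-\nu\|_1$ whenever $\mu-\nu$ is supported on the grid
\begin{equation}\label{eq:grid}
\pm\vartheta_j=\pm\frac{4\pi}{L}\Bigl(j-\frac12\Bigr),\qquad j=1,\dots,L/4.
\end{equation}
To see this, consider the Fej\'er kernel of degree $n-1$,
\begin{equation}\label{eq:fejer}
\Phi_n(\omega)=\left[\frac{\sin(n\omega/2)}{n\sin(\omega/2)}\right]^2.
\end{equation}
For $n=L/2$, its translates to the grid points are nonnegative and sum to one, and each vanishes at all other grid points. A signed sum of them is thus an admissible $G$ with any prescribed signs on the grid.

Throughout, $c$ and $C$ denote positive absolute constants that may change between occurrences. Constants with subscripts are fixed.

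\section{Model-Based Spectrum Estimation}\label{sec:mbse}

\subsection{Polynomial Models}

We call a set $\M$ of spectra a \textit{polynomial model with $d$ parameters} if the autocovariances $r_0,\dots,r_{L-1}$ of its members are given by fixed polynomials, of degree at most $L^2$, in a vector $\theta$ from some subset of $\mathbb{R}^d$, $d\geq1$. The subset is arbitrary, and the parameters need not be identifiable.

All of the models in Ref.~\cite{mbqns} have this form. An $ARMA(p,q)$ process obeys the Yule-Walker recursion
\begin{equation}
r_k=\sum_{j=1}^pa_jr_{k-j},\qquad k\geq\max(p,q+1).
\end{equation}
Taking the $a_j$ and the initial autocovariances as parameters gives $d\leq2(p+q+1)$ and degree at most $L$. This model contains all lower orders, so only upper bounds on $p$ and $q$ are required. A line spectrum with $m$ tones has $r_k=\sum_{j=1}^mA_j\cos k\zeta_j$, a polynomial of degree at most $L$ in the $2m$ parameters $A_j$ and $\cos\zeta_j$. A known spectral shape of unknown strength, such as a white floor or a calibrated native noise, takes one parameter, and parameter counts add when spectra are added. Finally, for $d\leq L$, any list of at most $L^d$ spectra is a polynomial model, by interpolation on $\{1,\dots,L\}^d$.

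\subsection{Multitone Probe Sequences}\label{sec:probes}

Our sequences are binary versions of a waveform whose $j$th tone has a random frequency and a power proportional to $1/j$. This decay is that of the series representation of a 1-stable random variable \cite{lepage}. The few strong tones detect broad changes in the spectrum, while the many weak tones detect narrow ones.

The construction has one adjustable parameter, a power of two $B$ with $2\leq B\leq L$, which trades sequences against shots. We divide the $L$ steps into $B$ blocks of length $\ell=L/B$ and label step $a\ell+t$ by $(a,t)$, where $0\leq a<B$ and $0\leq t<\ell$. Set
\begin{equation}
H=\sum_{j=1}^{2L}\frac1j\leq2\ln L,\qquad v=\frac{1}{C_0B\ln L},
\end{equation}
where $C_0\geq4$ is fixed in Sec.~\ref{sec:pair}. One \textit{multitone sequence} is drawn as follows, with all draws independent.

\begin{enumerate}
\item Draw $\omega_1,\dots,\omega_{2L}$ uniformly on $[0,2\pi)$.
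\item Draw standard Gaussians $g_{a,j}$ and $g'_{a,j}$, and form
\begin{equation}\label{eq:wave}
x_{a,t}=\sum_{j=1}^{2L}\sqrt{\frac{v}{jH}}\,(g_{a,j}\cos\omega_jt+g'_{a,j}\sin\omega_jt).
\end{equation}
\item Clip $x_{a,t}$ to $[-\frac12,\frac12]$, and draw a sign $z_{a,t}=\pm1$ whose mean is the clipped value.
\item Draw a fair label $\kappa_{a,t}\in\{+,-\}$ for each step and two fair signs $\sigma_{a,+},\sigma_{a,-}$ for each block. Set
\begin{equation}
s_{a,t}=\sigma_{a,\kappa_{a,t}}\,z_{a,t}.
\end{equation}
\end{enumerate}

Correlated random pulses were used in Ref.~\cite{huang23} to shape the \textit{average} filter. Here the average filter is flat, and, as in Ref.~\cite{huang26}, each realization is stored and repeated so that its fluctuations carry the signal.

The full list consists of $K$ independent multitone sequences $s^1,\dots,s^K$ and a Golay pair $s^{K+1},s^{K+2}$ \cite{golay}. The pair is built from two copies of the one-term sequence $(1)$ by repeating the concatenation $(A,A')\mapsto(A|A',\,A|{-A'})$. By the parallelogram law, its two filters sum to $2$ at every frequency, so it measures the total power. Sequence $j$ receives $w_jN$ shots, with $w_j=1/(2K)$ for $j\leq K$ and $w_{K+1}=w_{K+2}=1/4$. We take $N$ to be a multiple of $4K$.

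\subsection{Accuracy of the Least-Squares Fit}\label{sec:main}

Our main result is that these sequences distinguish all members of a model in a stable way. \textit{Let $\M$ be a polynomial model with $d$ parameters, and let}
\begin{equation}\label{eq:K}
K\geq C\,\frac{d\ln L}{\ln B},\qquad\Gamma=CB^5\ln^2L.
\end{equation}
\textit{Then, with probability at least $1-e^{-cK}\geq1/2$ over the draw of the list, the inequality}
\begin{equation}\label{eq:main}
\|\mu-\nu\|\leq\Gamma\sum_{j=1}^{K+2}w_j\bigl|p_\mu(s^j)-p_\nu(s^j)\bigr|
\end{equation}
\textit{holds simultaneously for all $\mu,\nu\in\M$.}

The proof is given in Sec.~\ref{sec:sens}. To see what it implies, fix a list satisfying Eq.~\eqref{eq:main}, let $\mu\in\M$ be the true spectrum, and let $\hat p_j$ be the observed survival frequencies. The SchWARMA loss of Ref.~\cite{mbqns}, weighted by the number of shots, is
\begin{equation}
R(\nu)^2=\sum_jw_j\bigl[\hat p_j-p_\nu(s^j)\bigr]^2.
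\end{equation}
The Cauchy-Schwarz and triangle inequalities turn Eq.~\eqref{eq:main} into
\begin{equation}\label{eq:cert}
\|\nu-\mu\|\leq\Gamma\,[R(\nu)+R(\mu)]\quad\text{for all }\nu\in\M.
\end{equation}
Since $\hat p_j$ has variance at most $1/(4w_jN)$, we have $\E R(\mu)^2\leq(K+2)/(4N)$. Thus, the observed residual $R(\nu)$ certifies the accuracy of any candidate, including one found by gradient descent.

In particular, let $\hat\mu$ be a least-squares fit, meaning that $R(\hat\mu)$ is within $\sqrt{K/N}$ of the infimum of $R$ over $\M$. Then $R(\hat\mu)\leq R(\mu)+\sqrt{K/N}$, and
\begin{equation}\label{eq:risk}
\bigl(\E\|\hat\mu-\mu\|^2\bigr)^{1/2}\leq2\Gamma\sqrt{\frac{K+2}{N}}.
\end{equation}
Error $\epsilon\leq1$ is therefore reached with
\begin{equation}\label{eq:cost}
K=O\!\left(\frac{d\ln L}{\ln B}\right),\qquad N=O\!\left(\frac{dB^{10}\ln^5L}{\epsilon^2}\right).
\end{equation}
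The choices $B=2$, $B\approx\ln L$, and $B\approx L^\alpha$ with small fixed $\alpha>0$ give the three regimes described in the introduction.

\section{Sensitivity of the Probe Sequences}\label{sec:sens}

A sequence distinguishes two spectra if their overlaps differ appreciably and the qubit has not already dephased. We first bound the probability that either condition fails for a fixed pair of spectra. We then pass to the whole model, following the pattern of the small-ball method in statistics \cite{mendelson}.

\subsection{Remaining Coherence}

Let $\bar s$ be the mean of a multitone sequence over the rounding in step 3, with all other draws fixed. Given the frequencies, $x_{a,t}$ is a centered Gaussian of variance $v$, so each entry of $\bar s$ has second moment at most $v$.

Distinct entries of $\bar s$ are uncorrelated. For different blocks, this follows from the independent signs $\sigma$. Within a block, write tone $j$ as an amplitude times $\cos(\omega_jt+\phi_j)$, with $\phi_j$ uniform. For $t\neq t'$, the phases $\omega_jt+\phi_j$ and $\omega_jt'+\phi_j$ are independent and uniform modulo $2\pi$. Given the amplitudes, $x_{a,t}$ and $x_{a,t'}$ are therefore independent and symmetric, as are their clipped values. Because the rounding is independent between steps, distinct entries of $s$ are uncorrelated as well. Hence, for any spectrum $\mu$,
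\begin{equation}\label{eq:flat}
\E F_s(\omega)=1,\qquad\E\chi_\mu(s)\leq1,\qquad\E\chi_\mu(\bar s)\leq v.
\end{equation}

We also need a tail bound. Given the other draws, $\xi=s-\bar s$ has independent centered entries, each with range $2$. For a unit vector $e$ and an auxiliary standard Gaussian $g$, Hoeffding's lemma gives
\begin{equation}
\E\,e^{(e\cdot\xi)^2/4}=\E\,e^{g\,(e\cdot\xi)/\sqrt2}\leq\E\,e^{g^2/4}=\sqrt2.
\end{equation}
The quadratic form $\chi_\mu$ is positive semidefinite with trace $r_0\leq1$. Diagonalizing it and applying Jensen's inequality yields $\E\,e^{\chi_\mu(\xi)/4}\leq\sqrt2$. Since $\chi_\mu(s)\leq2\chi_\mu(\bar s)+2\chi_\mu(\xi)$, Markov's inequality gives
\begin{equation}\label{eq:sat}
\Pr[\chi_\mu(s)>2+\ln B]\leq v+\sqrt2B^{-1/8}\leq3B^{-1/8}.
\end{equation}

\subsection{A Fixed Pair of Spectra}\label{sec:pair}

Let $u$ be the difference of the autocovariances of two spectra $\mu$ and $\nu$, and let $u^\circ$ be $u$ with its lag-zero entry set to zero. Define
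\begin{equation}\label{eq:lambda}
Q(s)=\chi_\mu(s)-\chi_\nu(s),\qquad\lambda=\frac{\|u^\circ\|}{100\,C_0B^4\ln^2L}.
\end{equation}
We will show that, for an absolute constant $c_1>0$,
\begin{equation}\label{eq:smallball}
\Pr[\,|Q(s)|<\lambda\,]\leq\min\{1-c_1,\;CB^{-1/3}\}.
\end{equation}
No model assumption is used here. The case $\lambda=0$ is trivial, so we assume $\lambda>0$.

Two known facts about random polynomials are needed. First, there is an absolute $c_0\in(0,1)$ such that
\begin{equation}\label{eq:PZ}
\Pr\bigl[\,|f|\geq\tfrac12(\E f^2)^{1/2}\bigr]\geq c_0
\end{equation}
whenever $f$ has degree at most four in independent standard Gaussians, or in independent signs that take each value with probability at least $1/4$. This is the Paley-Zygmund inequality combined with the hypercontractive bound $\E f^4\leq C(\E f^2)^2$ \cite[Chs.~9--11]{odonnell}. Second, suppose that a multilinear quadratic polynomial $f$ in independent fair signs has $h$ quadratic terms on pairwise disjoint pairs of variables, each with a coefficient of magnitude at least $2\lambda$. Then Theorem~1.6 of Meka, Nguyen, and Vu \cite{mnv} implies
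\begin{equation}\label{eq:LO}
\Pr[\,|f|<\lambda\,]\leq Ch^{-1/3},
\end{equation}
whatever the other coefficients are. We will apply Eq.~\eqref{eq:LO} to $Q$ as a polynomial in the signs $\sigma$.

\textit{Choice of a block offset.} With the triangular window $\Lambda(x)=\max(0,1-|x|)$, define
\begin{equation}
U_b(\omega)=\sum_k\Lambda(k/\ell-b)\,u^\circ_ke^{-ik\omega}
\end{equation}
for integers $|b|\leq B/2$. These windows sum to one for $|k|\leq L/2$. Every $G$ in Eq.~\eqref{eq:norm} therefore satisfies $\sum_kG_ku_k^\circ=\sum_b\int GU_b\,d\omega/2\pi$, and so $\|u^\circ\|\leq\sum_b\|U_b\|_1$. As $U_{-b}(\omega)=U_b(-\omega)$, we can fix $0\leq b\leq B/2$ with
\begin{equation}\label{eq:offset}
\|U_b\|_1\geq\frac{\|u^\circ\|}{2B}.
\end{equation}

\textit{The frequencies.} For uniform $\omega$, the variable $X=|U_b(\omega)|/\|U_b\|_1$ has mean one. Moreover, $BX\leq2L$, because $U_b$ has fewer than $2\ell$ nonzero coefficients, each of magnitude at most $\|U_b\|_1$. It follows that
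\begin{equation}
\begin{aligned}
\prod_{j=1}^{2L}\Pr[BX<j]&\leq\exp\Bigl(-\sum_{j=1}^{2L}\Pr[BX\geq j]\Bigr)\\
&=e^{-\E\lfloor BX\rfloor}\leq e^{1-B}.
\end{aligned}
\end{equation}
Thus, except with probability $e^{1-B}<1/2$, some tone $j$ satisfies
\begin{equation}\label{eq:tone}
\frac{|U_b(\omega_j)|}{j}\geq\frac{\|U_b\|_1}{B}.
\end{equation}
This step, a form of precision sampling \cite{andoni}, is the reason for the powers $1/j$. We now condition on frequencies for which Eq.~\eqref{eq:tone} holds. Under this conditioning, different blocks are independent.

\textit{The amplitudes.} Let $T$ be the $\ell\times\ell$ matrix $T_{tt'}=u^\circ_{b\ell+t-t'}$, and for $0\leq a<B-b$ set $Y_a=x_{a+b}^\top Tx_a$. In terms of the vector $\gamma_a$ of Gaussians for block $a$, we have $Y_a=\gamma_{a+b}^\top M\gamma_a$ for a fixed matrix $M$. If $b>0$, then $\E Y_a^2=\|M\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. If $b=0$, then $M$ is symmetric and $\E Y_a^2\geq2\|M\|_F^2$.

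Let $\alpha_t=\cos\omega_jt$ and $\beta_t=\sin\omega_jt$. Among the entries of $M$ are $v/(jH)$ times each of the four bilinear forms on the left of the identity
\begin{multline}
\alpha^\top T\alpha+\beta^\top T\beta+i(\alpha^\top T\beta-\beta^\top T\alpha)\\
=\sum_{t,t'}T_{tt'}e^{-i\omega_j(t-t')}=\ell e^{ib\ell\omega_j}U_b(\omega_j).
\end{multline}
The squared modulus of the left side is at most twice the sum of the squares of those four forms. With Eqs.~\eqref{eq:offset} and \eqref{eq:tone}, this gives
\begin{equation}\label{eq:Y}
(\E Y_a^2)^{1/2}\geq\frac{v\ell\,|U_b(\omega_j)|}{\sqrt2\,jH}\geq\frac{v\ell\,\|u^\circ\|}{2\sqrt2\,HB^2}.
\end{equation}
The probability that any sample in blocks $a$ and $a+b$ is clipped is at most $2Le^{-1/(8v)}\leq2L^{1-C_0/4}$. We fix $C_0$ so that this is at most $c_0/2$ for all $L\geq8$. By Eq.~\eqref{eq:PZ}, with probability at least $c_0/2$ there is no clipping in these blocks and $|Y_a|\geq\frac12(\E Y_a^2)^{1/2}$.

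\textit{The rounding and labels.} The coefficient of $\sigma_{a+b,+}\sigma_{a,-}$ in $Q$ is
\begin{equation}
Z_a=\frac2L\sum_{t,t'}T_{tt'}\,z_{a+b,t}\,z_{a,t'}\,\mathbf{1}_{\kappa_{a+b,t}=+}\,\mathbf{1}_{\kappa_{a,t'}=-}.
\end{equation}
This includes the case $b=0$, where the terms with $t=t'$ vanish and $T$ has zero diagonal. Given an unclipped waveform, $Z_a$ has degree at most four in the independent signs $z$ and $\kappa$, and its mean is $Y_a/(2L)$. A second use of Eq.~\eqref{eq:PZ} gives $|Z_a|\geq|Y_a|/(4L)$ with probability at least $c_0$. Combining this with Eq.~\eqref{eq:Y}, we find that
\begin{equation}\label{eq:Z}
|Z_a|\geq\frac{v\,\|u^\circ\|}{16\sqrt2\,HB^3}\geq2\lambda
\end{equation}
with probability at least $c_0^2/2$, given the frequencies.

\textit{The block signs.} Suppose that Eq.~\eqref{eq:Z} holds for $a=0$. The average of $\sigma_{b,+}\sigma_{0,-}Q$ over the four values of these two signs is $Z_0$, so at least one of the four values gives $|Q|\geq2\lambda$. This proves the first bound in Eq.~\eqref{eq:smallball}, with $c_1=c_0^2/16$.

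For the second bound, choose at least $B/4$ values of $a$ for which the sets $\{a,a+b\}$ are disjoint. This is immediate for $b=0$. For $b>0$, these sets are the $B-b\geq B/2$ edges of a union of paths, and we take alternate edges. The corresponding events \eqref{eq:Z} are independent given the frequencies. By the Chernoff bound, at least $c_1B$ of them occur, except with probability $e^{-cB}$. Applying Eq.~\eqref{eq:LO} to the signs $\sigma$ then gives
\begin{equation}
\Pr[\,|Q|<\lambda\,]\leq e^{1-B}+e^{-cB}+C(c_1B)^{-1/3},
\end{equation}
which completes the proof of Eq.~\eqref{eq:smallball}.

\subsection{All Spectra in a Model}

Set $\tau=2/c_1+\ln B$. We say that $s$ \textit{fails} for the pair $(\mu,\nu)$ if $|Q(s)|<\lambda$ or $\chi_\mu(s)>\tau$. By Eqs.~\eqref{eq:flat}, \eqref{eq:sat}, and \eqref{eq:smallball}, the failure probability for each pair is at most
\begin{equation}\label{eq:fail}
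\min\{1-c_1/2,\;\delta\},\qquad\delta=C_1B^{-1/8},
\end{equation}
for some $C_1\geq1$. We now show that, with high probability, every pair in $\M$ has a constant fraction of sequences that do not fail.

Given $n$ sequences, the set of those that fail is determined by the signs of $3n$ polynomials, namely $Q\pm\lambda$ and $\chi_\mu-\tau$ for each sequence. They have degree at most $L^2$ in $D=2d+1$ variables, which are the parameters of $\mu$ and $\nu$ together with $\lambda$. In general, $n'\geq D\geq2$ real polynomials of degree at most $\Delta$ in $D$ variables have at most $(50\Delta n'/D)^D$ sign patterns \cite[Thm.~6.2.1]{matousek}. For $n\geq D$, the number of possible failing sets is therefore at most
\begin{equation}
\Pi(n)=(150L^2n/D)^D.
\end{equation}

Let $B_0$ be an absolute constant such that $20\delta\leq B^{-1/16}$ for $B\geq B_0$. Suppose first that $B<B_0$. The Vapnik-Chervonenkis inequality \cite[Thm.~12.5]{dgl} states that the failing fraction of the $K$ sequences is within $\eta$ of its expectation for all pairs, except with probability $8\Pi(K)e^{-K\eta^2/32}$. For $\eta=c_1/4$, this probability is at most $e^{-cK}$ under Eq.~\eqref{eq:K}. Outside this event, a fraction at least $c_1/4$ of the sequences do not fail.

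For $B\geq B_0$, we use double sampling, as in the theory of $\epsilon$-nets \cite{haussler}, with a large second sample. Suppose that at least $K/2$ of the sequences fail for some pair, and draw $\lceil K/\delta\rceil$ additional sequences. The expected number of these that fail for that pair is at most $2K$, so with probability at least $1/2$ no more than $4K$ do. In that event, some failing set contains at most $5K$ of all $n=K+\lceil K/\delta\rceil$ sequences, but at least $K/2$ of the first $K$.

Now condition on the $n$ sequences and put them in random order. A given set of at most $5K$ of them occupies $h$ specified positions with probability at most $(5K/n)^h\leq(5\delta)^h$. It therefore occupies at least half of the first $K$ positions with probability at most $2^K(5\delta)^{K/2}\leq B^{-K/32}$. Since $n\leq3KL$, the probability that half of the original sequences fail for some pair is at most
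\begin{equation}
2\Pi(n)B^{-K/32}\leq2\,(450L^3K/D)^DB^{-K/32}.
\end{equation}
Equation~\eqref{eq:K} makes both $K\ln B/(D\ln L)$ and $K/D$ larger than any prescribed constant, so this probability is again at most $e^{-cK}$.

It remains to convert overlaps to survival probabilities. Because $\|u^\circ\|\leq3$, we have $\lambda\leq1$. A sequence that does not fail thus satisfies
\begin{equation}
|p_\mu(s)-p_\nu(s)|\geq\tfrac12e^{-\tau}(1-e^{-\lambda})\geq\frac{c\lambda}{B}.
\end{equation}
For the Golay pair, all overlaps lie in $[0,2]$ and the two values of $Q$ sum to $2u_0$. The two differences $|p_\mu-p_\nu|$ then sum to at least $e^{-2}|u_0|$. Altogether,
\begin{equation}
\sum_jw_j|p_\mu(s^j)-p_\nu(s^j)|\geq\frac{c\,\|u^\circ\|}{B^5\ln^2L}+\frac{|u_0|}{4e^2}.
\end{equation}
Since $\|u\|\leq\|u^\circ\|+|u_0|$, this proves Eq.~\eqref{eq:main}.

\section{Spectrum Estimation}\label{sec:se}

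In this section, we first give two extensions of the error bound. We then show that the costs in Eq.~\eqref{eq:cost} cannot be substantially reduced, and that square-wave and Rademacher sequences do not attain them.

\subsection{Time-Correlated Noise}

When the correlation time is sufficiently short compared with $L$, the restriction to finite resolution can be removed. Let $S$ and $\hat S$ be $ARMA(p,q)$ densities whose autoregressive poles have modulus at most $1-\rho$, and suppose that
\begin{equation}\label{eq:rho}
\rho L\geq18(p+q)+8\ln(8/\rho).
\end{equation}
Then the corresponding spectra satisfy
\begin{equation}\label{eq:L1}
\|\hat S-S\|_1\leq6\,\|\hat\mu-\mu\|.
\end{equation}
For fits over this class, Eq.~\eqref{eq:risk} therefore bounds the ordinary integrated absolute error.

To prove Eq.~\eqref{eq:L1}, regard $f=\hat S-S=\sum_ku_kz^{-k}$ as a rational function of $z=e^{i\omega}$. It has at most $2(p+q)$ poles in the closed unit disk, counting multiplicity and including the origin, and all lie in $|z|\leq1-\rho$. Let $P$ be the Blaschke product with zeros at these poles. Then $Pf$ is analytic in the disk and $|P|=1$ on its boundary, so the mean of $|Pf|$ on the circle $|z|=1-\rho/2$ is at most $\|f\|_1$. On that circle, the factor of $P$ with zero $z_0$ has modulus at least $(|z|-|z_0|)/(1-|z||z_0|)\geq1/3$. Cauchy's formula then gives
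\begin{equation}
|u_k|\leq9^{p+q}(1-\rho/2)^{|k|}\|f\|_1.
\end{equation}
Summing the geometric series and using Eq.~\eqref{eq:rho},
\begin{equation}
\sum_{|k|>L/4}|u_k|\leq\frac4\rho\,9^{p+q}e^{-\rho L/8}\|f\|_1\leq\tfrac12\|f\|_1.
\end{equation}
Let $V$ be the de la Vall\'ee Poussin kernel, whose coefficients equal one for $|k|\leq L/4$ and fall linearly to zero at $|k|=L/2$. It has $\|V\|_1\leq3$, so Eq.~\eqref{eq:smooth} yields $\|f\|_1\leq3\|u\|+\frac12\|f\|_1$, as required.

\subsection{Unmodeled Noise}

A physical spectrum $\mu$ need not lie exactly in $\M$. In this case, let $\hat\mu$ minimize the absolute residual $R_1(\nu)=\sum_jw_j|\hat p_j-p_\nu(s^j)|$ over $\M$, again to within $\sqrt{K/N}$. For any fixed $\nu\in\M$, Eq.~\eqref{eq:main} gives $\|\hat\mu-\nu\|\leq\Gamma[2R_1(\nu)+\sqrt{K/N}]$, while Eq.~\eqref{eq:surv} gives
\begin{equation}
R_1(\nu)\leq R(\mu)+\frac12\sum_jw_j\int F_{s^j}\,d|\mu-\nu|.
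\end{equation}
By Eq.~\eqref{eq:flat} and the Golay identity, the last term has mean $\frac12\|\mu-\nu\|_1$. Conditioning on a list that satisfies Eq.~\eqref{eq:main} at most doubles this mean. Averaging over such lists and over the shots, we obtain
\begin{equation}
\E\|\hat\mu-\mu\|\leq(2\Gamma+1)\inf_{\nu\in\M}\|\mu-\nu\|_1+2\Gamma\sqrt{\frac{K+2}{N}}.
\end{equation}
For $B=2$, modeling error is thus amplified by a factor of only $O(\ln^2L)$.

\subsection{Minimum Number of Shots}\label{sec:shots}

For the lower bounds, let $\M$ be either the set of spectra with at most $m$ tones and a white floor, or the set of $ARMA(2m,2m)$ spectra, where $m\leq L/4$. In both cases, $d$ is of order $m$. We consider any protocol that uses at most $N$ shots and has $\E\|\hat\mu-\mu\|\leq\epsilon\leq1/32$ for every $\mu\in\M$. It may use any estimator, and it may choose $\pi$-pulse sequences of any length, randomly and adaptively. The normalization $1/L$ in Eq.~\eqref{eq:chi} is kept for all lengths.

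It suffices to treat the first model. Indeed, replacing the autocovariance $\cos k\zeta$ of each tone by $\varrho^{|k|}\cos k\zeta$, with $\varrho<1$, produces an $ARMA(2m,2m)$ spectrum of the same mass. As $\varrho\to1$, every autocovariance converges, and hence so does the probability of every measurement record. By Fatou's lemma, an error guarantee for the ARMA model extends to the limit.

We claim that every such protocol has
\begin{equation}\label{eq:Nlower}
N\geq\frac{m}{(32\epsilon)^2}.
\end{equation}
The proof uses Assouad's method \cite{tsybakov}. Select any $m$ positive grid frequencies from Eq.~\eqref{eq:grid}, and relabel them $\vartheta_1,\dots,\vartheta_m$. With $a=32\epsilon$ and $\theta\in\{0,1\}^m$, define
\begin{equation}\label{eq:family}
\mu_\theta=\frac12\frac{d\omega}{2\pi}+\sum_{j=1}^m\frac{1+a\theta_j}{4m}\,\frac{\delta_{\vartheta_j}+\delta_{-\vartheta_j}}{2}.
\end{equation}
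The distance between two of these spectra is $a/(4m)$ times the Hamming distance between their labels. The member closest to $\hat\mu$ therefore has, on average, at most $8m\epsilon/a=m/4$ incorrect bits. On the other hand, for uniform $\theta$, the expected number of incorrect bits is at least $m(1-\bar t)/2$. Here $\bar t$ is the mean total variation distance between the record distributions for labels differing in one bit. Hence $\bar t\geq1/2$, and Pinsker's inequality shows that the mean relative entropy between these distributions is at least $1/2$.

Now consider a single shot with sequence $s$. Put $f_j=F_s(\vartheta_j)/(4m)$, and let $\chi_0\geq\sum_jf_j$ be the overlap at $\theta=0$. All overlaps in the family are at least $\chi_0$, and flipping bit $j$ changes the overlap by $af_j$. The relative entropy between Bernoulli distributions with parameters $p$ and $p'$ is at most $(p-p')^2/[p'(1-p')]$. The contribution of this shot is thus at most
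\begin{equation}\label{eq:KL}
\frac{a^2f_j^2}{e^{2\chi_0}-1}.
\end{equation}
Since $e^{2\chi_0}-1\geq2\chi_0^2$, these terms sum over $j$ to at most $a^2/2$, for every $s$. By the chain rule, which allows for adaptivity, the mean relative entropy of the full record is at most $Na^2/(2m)$. This proves Eq.~\eqref{eq:Nlower}, and shows that the shot count at $B=2$ is optimal within a factor $O(\ln^5L)$.

\subsection{Minimum Number of Probe Sequences}

Suppose in addition that the protocol uses at most $K$ distinct sequences in any run. We claim that
\begin{equation}\label{eq:Klower}
K\ln\Bigl(1+\frac NK\Bigr)\geq\frac m2\ln\frac{L}{128m}.
\end{equation}

Form $m$ disjoint groups of $J=\lfloor L/(4m)\rfloor\geq L/(8m)$ positive grid frequencies, and place a tone of power $1/m$ at a uniformly chosen frequency in each group. Two such spectra that differ in $h$ groups are at distance $2h/m$. With probability at least $1/2$, the estimation error is at most $1/2$, and the closest spectrum of this form is then wrong in at most $m/2$ groups. Any one answer is this accurate for at most $2^mJ^{m/2}$ of the $J^m$ spectra.

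Following the mixture argument of universal coding \cite{cover}, we compare with a fictitious device in which every sequence has an independent, uniformly distributed survival probability. If a sequence is used $n$ times with $h$ survivals, it contributes to the ratio of the true to the fictitious record probability a factor
\begin{equation}
(n+1)\binom nhp^h(1-p)^{n-h}\leq n+1.
\end{equation}
The factors describing the choices of the protocol cancel. By the inequality of arithmetic and geometric means, the full ratio is at most $(1+N/K)^K$. The fictitious record is independent of the spectrum, so
\begin{equation}
\tfrac12\leq(1+N/K)^K\,2^mJ^{-m/2},
\end{equation}
which implies Eq.~\eqref{eq:Klower}.

We can now answer the question raised in Ref.~\cite{mbqns}. \textit{Fix $\epsilon\leq1/32$, let $L$ be sufficiently large, and suppose that $m\leq\sqrt L$ and $\ln^6L\leq N/m\leq L$. For either model, the smallest number of distinct sequences with which $N$ shots can achieve error $\epsilon$ is}
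\begin{equation}\label{eq:tradeoff}
K_{\min}=\Theta\!\left(\frac{m\ln L}{\ln(N/m)}\right),
\end{equation}
\textit{and a fixed multitone list attains this order.}

The lower bound follows from Eq.~\eqref{eq:Klower} and the inequality $K\ln(1+N/K)\leq K\ln(1+N/m)+m$. The latter is immediate for $K\geq m$, and otherwise follows from $K\ln(m/K)\leq m$. For the upper bound, take $B$ to be the largest power of two not exceeding $(N/m)^{1/120}$. Equation~\eqref{eq:cost} then gives the stated number of sequences and calls for $O(m(N/m)^{11/12}/\epsilon^2)$ shots, which is less than $N$ for large $L$.

Thus, a number of sequences proportional to the number of parameters suffices when $N/m$ is any fixed positive power of $L$. With only polylogarithmically many shots per parameter, an additional factor $\ln L/\ln\ln L$ is necessary.

\subsection{Square-Wave and Rademacher Sequences}\label{sec:compare}

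The argument of Sec.~\ref{sec:shots} gives more for a fixed list of length-$L$ sequences with a fixed allocation of shots. The white floor then ensures $\chi_0\geq\frac12+f_j$, so Eq.~\eqref{eq:KL} is at most $a^2\min(1,f_j^2)$. Let $\bar g$ be the average of $\min\{1,[F_s(\vartheta)/(4m)]^2\}$ over all shots and all grid frequencies $\vartheta$. Placing the tones at the $m$ frequencies that contribute least to this average, we obtain
\begin{equation}\label{eq:design}
N\geq\frac{1}{2(32\epsilon)^2\,\bar g}.
\end{equation}

For Rademacher sequences, the fourth-moment bound for sums of independent signs gives $\E F_s(\omega)^2\leq3$. If the allocation is chosen before the draw, Markov's inequality then gives $\bar g\leq2/m^2$ with probability at least $0.9$. Such a list requires
\begin{equation}\label{eq:rad}
N\geq\frac{m^2}{(64\epsilon)^2},
\end{equation}
however many sequences it contains and whatever estimator is used. We note that the floor in Eq.~\eqref{eq:family} is known and adds the same constant to every overlap, so the unknown part of this spectrum is sparse, as assumed in Ref.~\cite{huang26}.

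The FTTPS have square-wave switching functions \cite{murphy,amezcua}, which we take in the form $s_t=\sgn\cos(\pi jt/L+\phi)$ with integer $j$ and $\sgn0=1$. Here $s_t$ is a function of $jt$ modulo $2L$ that equals $1$ on an arc and $-1$ elsewhere. Its discrete Fourier series expresses $s_t$ as a combination of exponentials $e^{-i\omega't}$ whose coefficients have absolute sum $O(\ln L)$. Each exponential has a transform bounded by $\min\{L,1/|\sin[(\omega-\omega')/2]|\}$, whose average over the grid is $O(\ln L)$. The grid average of $\sqrt{F_s}$ is consequently $O(\ln^2L/\sqrt L)$. Since $\min(1,f^2)\leq\sqrt f$, Eq.~\eqref{eq:design} gives
\begin{equation}\label{eq:square}
N\geq\frac{c\sqrt{mL}}{\epsilon^2\ln^2L}.
\end{equation}
No method of fitting can therefore remove the polynomial dependence on resolution from a fixed list of these sequences. Table~\ref{tab} collects the results.

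\begin{table}[ht]
\caption{Resources for estimating $m\leq\sqrt L$ tones on a known white floor to error $\epsilon$, for large $L$. The Rademacher sequence count is the recovery guarantee of Ref.~\cite{huang26}, and the square-wave count is that of a full FTTPS scan. All other entries are derived here. The multitone entries hold for every polynomial model with $d=O(m)$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Probes & Sequences & $\epsilon^2N$\\
\hline
Square wave & $\Theta(L)$ & $\Omega(\sqrt{mL}/\ln^2L)$\\
Rademacher & $O(m\ln^2L)$ & $\Omega(m^2)$\\
Multitone, $B=2$ & $O(m\ln L)$ & $O(m\ln^5L)$\\
Multitone, any $B$ & $O(m\ln L/\ln B)$ & $O(mB^{10}\ln^5L)$\\
Any $\pi$-pulse protocol & unrestricted & $\Omega(m)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Superresolution}\label{sec:super}

Although Eq.~\eqref{eq:norm} involves only lags up to $L/2$, a small error in this metric locates spectral lines to a small fraction of a frequency band. This gives a guarantee for the kind of superresolution observed in Ref.~\cite{mbqns}.

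Let $\M$ consist of line spectra with at most $m$ tones whose atoms, including their mirror images, are more than $2W$ apart, where $W\leq\pi/2$. Suppose that $\mu\in\M$ has an atom of weight $A$ at $\zeta$, let $\hat\mu\in\M$, and set
\begin{equation}
\epsilon'=\|\hat\mu-\mu\|+\frac{32\pi^2}{(LW)^2}.
\end{equation}
If $\epsilon'\leq A/4$, then $\hat\mu$ has an atom at a frequency $\hat\zeta$ with
\begin{equation}\label{eq:super}
|\hat\zeta-\zeta|\leq\frac{9\epsilon'}{AL}.
\end{equation}

To see this, note that the window $|\omega-\zeta|\leq W$ contains no other atom of $\mu$ and at most one atom of $\hat\mu$, say of weight $\hat A\geq0$ at $\zeta+x$. With $n=L/4$, we test $\hat\mu-\mu$ against $\Phi_n(\omega-\zeta)$ and against $\Phi_n(\omega-\zeta)\sin[j(\omega-\zeta)]$ for $1\leq j\leq n$. These functions are admissible in Eq.~\eqref{eq:norm}. Outside the window, they are bounded by $16\pi^2/(LW)^2$, and $|\hat\mu-\mu|$ has mass at most $2$. Hence
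\begin{equation}
\hat A\,\Phi_n(x)\geq A-\epsilon',\qquad\hat A\,\Phi_n(x)\,|\sin jx|\leq\epsilon'.
\end{equation}
It follows that $\hat A>0$ and $|\sin jx|\leq4\epsilon'/(3A)\leq1/3$ for all $j\leq n$. Since $|x|\leq\pi/2$ and $2\arcsin(1/3)<\pi/2$, induction on $j$ shows that $j|x|\leq\arcsin(1/3)$. At $j=n$, this gives $n|x|\leq\frac\pi2|\sin nx|\leq2\pi\epsilon'/(3A)$, which implies Eq.~\eqref{eq:super}.

This bound concerns the positions of separated lines anywhere in the band, with no prior knowledge of where they lie. It is complementary to the protocols of Refs.~\cite{gefen,iosue}, which tailor the control to a known center frequency in order to measure the splitting of two nearly coincident tones.

\section{Conclusion}

We have shown that model-based QNS can be carried out with a fixed list of multitone sequences, at a cost that is linear in the number of model parameters and polylogarithmic in the frequency resolution. The guarantee applies to the least-squares SchWARMA fit, holds uniformly over the model, and requires no separation of lines or poles. For ARMA and line spectra, the number of shots is optimal up to logarithmic factors, and Eq.~\eqref{eq:tradeoff} determines the number of sequences up to a constant. The comparison in Sec.~\ref{sec:compare} shows that the choice of probes is essential, since no estimator achieves the same scaling from square-wave or Rademacher data.

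Several questions remain. We have not given an efficient algorithm for the global fit, although Eq.~\eqref{eq:cert} certifies the output of any optimizer that reaches a small residual. A gap of $\ln^5L$ separates the upper and lower bounds on shots, so the proved shot advantage over Rademacher sequences begins only when $m$ exceeds a multiple of $\ln^5L$. Our constants are large and were not optimized, and we have not tested the sequences numerically or experimentally. Their performance at the lengths used in present experiments is therefore unknown.

Finally, the analysis assumes Gaussian dephasing, ideal pulses, and independent shots. Like Rademacher sequences and high-order FTTPS, multitone sequences contain of order $L$ pulses, so gate errors would have to be included in a practical model. It would also be interesting to learn whether the lower bounds persist under continuous driving, or when correlations between successive readouts are used as a resource \cite{jin}.

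\section*{Data availability}

All results in this paper are analytical. No data or code were generated.

\begin{thebibliography}{99}

\bibitem{bylander} J.~Bylander \textit{et al.}, Noise spectroscopy through dynamical decoupling with a superconducting flux qubit, Nat. Phys. \textbf{7}, 565 (2011).

\bibitem{viola} L.~Viola, E.~Knill, and S.~Lloyd, Dynamical decoupling of open quantum systems, Phys. Rev. Lett. \textbf{82}, 2417 (1999).

\bibitem{alvarez} G.~A. \'Alvarez and D.~Suter, Measuring the spectrum of colored noise by dynamical decoupling, Phys. Rev. Lett. \textbf{107}, 230501 (2011).

\bibitem{cywinski} \L.~Cywi\'nski, R.~M. Lutchyn, C.~P. Nave, and S.~Das Sarma, How to enhance dephasing time in superconducting qubits, Phys. Rev. B \textbf{77}, 174509 (2008).

\bibitem{mbqns} K.~Schultz, C.~A. Watson, A.~J. Murphy, T.~M. Sweeney, and G.~Quiroz, Model-based qubit noise spectroscopy, arXiv:2405.11898 (2024).

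\bibitem{schwarma} K.~Schultz, G.~Quiroz, P.~Titum, and B.~D. Clader, SchWARMA: A model-based approach for time-correlated noise in quantum circuits, Phys. Rev. Research \textbf{3}, 033229 (2021).

\bibitem{ferrie} C.~Ferrie, C.~Granade, G.~Paz-Silva, and H.~M. Wiseman, Bayesian quantum noise spectroscopy, New J. Phys. \textbf{20}, 123005 (2018).

\bibitem{shitara} N.~Shitara and A.~Montoya-Castillo, Fast, accurate, and error-resilient variational quantum noise spectroscopy, arXiv:2411.17064 (2024).

\bibitem{huang23} K.~Huang, D.~Farfurnik, A.~Seif, M.~Hafezi, and Y.-K. Liu, Random pulse sequences for qubit noise spectroscopy, arXiv:2303.00909 (2023).

\bibitem{huang26} K.~Huang, D.~Farfurnik, D.~Baron, and Y.-K. Liu, Compressed qubit noise spectroscopy: Piecewise-linear modeling and Rademacher measurements, arXiv:2601.02516 (2026).

\bibitem{huangli} G.~Huang and S.~Li, Low-rank Toeplitz matrix restoration: Descent cone analysis and structured random matrix, IEEE Trans. Inf. Theory (2025).

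\bibitem{jiang} X.~Jiang, G.~Raskutti, and R.~Willett, Minimax optimal rates for Poisson inverse problems with physical constraints, arXiv:1403.6532 (2014).

\bibitem{raginsky} M.~Raginsky, S.~Jafarpour, Z.~Harmany, R.~Marcia, R.~Willett, and R.~Calderbank, Performance bounds for expander-based compressed sensing in Poisson noise, arXiv:1007.2377 (2010).

\bibitem{indyk} P.~Indyk, Stable distributions, pseudorandom generators, embeddings, and data stream computation, J. ACM \textbf{53}, 307 (2006).

\bibitem{andoni} A.~Andoni, R.~Krauthgamer, and K.~Onak, Streaming algorithms via precision sampling, in \textit{Proc. 52nd IEEE Symposium on Foundations of Computer Science} (2011), p.~363.

\bibitem{lepage} R.~LePage, M.~Woodroofe, and J.~Zinn, Convergence to a stable distribution via order statistics, Ann. Probab. \textbf{9}, 624 (1981).

\bibitem{golay} M.~J.~E. Golay, Complementary series, IRE Trans. Inf. Theory \textbf{7}, 82 (1961).

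\bibitem{mendelson} S.~Mendelson, Learning without concentration, J. ACM \textbf{62}, 21 (2015).

\bibitem{odonnell} R.~O'Donnell, \textit{Analysis of Boolean Functions} (Cambridge University Press, 2014).

\bibitem{mnv} R.~Meka, O.~Nguyen, and V.~Vu, Anti-concentration for polynomials of independent random variables, Theory Comput. \textbf{12}, 11 (2016); arXiv:1507.00829.

\bibitem{matousek} J.~Matou\v{s}ek, \textit{Lectures on Discrete Geometry} (Springer, 2002).

\bibitem{dgl} L.~Devroye, L.~Gy\"orfi, and G.~Lugosi, \textit{A Probabilistic Theory of Pattern Recognition} (Springer, 1996).

\bibitem{haussler} D.~Haussler and E.~Welzl, $\epsilon$-nets and simplex range queries, Discrete Comput. Geom. \textbf{2}, 127 (1987); J.~Koml\'os, J.~Pach, and G.~Woeginger, Almost tight bounds for $\epsilon$-nets, \textit{ibid.} \textbf{7}, 163 (1992).

\bibitem{tsybakov} A.~B. Tsybakov, \textit{Introduction to Nonparametric Estimation} (Springer, 2009).

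\bibitem{cover} T.~M. Cover and J.~A. Thomas, \textit{Elements of Information Theory}, 2nd ed. (Wiley, 2006), Ch.~13.

\bibitem{murphy} A.~Murphy \textit{et al.}, Universal dephasing noise injection via Schr\"odinger wave autoregressive moving average models, arXiv:2102.03370 (2021).

\bibitem{amezcua} M.~Amezcua, L.~Norris, T.~Gilliss, R.~Sitler, J.~Shackford, G.~Quiroz, and K.~Schultz, Assessing spatiotemporally correlated noise in superconducting qubits via pulse-based quantum noise spectroscopy, arXiv:2603.19373 (2026).

\bibitem{gefen} T.~Gefen, A.~Rotem, and A.~Retzker, Overcoming resolution limits with quantum sensing, Nat. Commun. \textbf{10}, 4992 (2019).

\bibitem{iosue} J.~T. Iosue, P.~Titum, T.~Lin, C.~Lau, and L.~M. Norris, Superresolution in quantum noise spectroscopy via filter design, arXiv:2602.11275 (2026).

\bibitem{jin} Y.-D. Jin, Z.-F. Ye, and W.-L. Ma, Resource-efficient noise spectroscopy for generic quantum dephasing environments, arXiv:2601.18290 (2026).

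\end{thebibliography}

\end{document}
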